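\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\DeclareMathOperator{\Cas}{Cas}

\begin{document}

\title[Discrete KP with sources as a section of the Hirota system]{Discrete KP equation with self-consistent sources as a section of the four-dimensional Hirota system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doliwa and Lin derived the discrete Kadomtsev--Petviashvili (KP) equation with $K$ self-consistent sources from the Hirota system in $3+2K$ dimensions. We prove that every solution arises in this way, with no genericity assumption on the sources. Moreover, four dimensions suffice for every $K$: the nowhere vanishing $\tau$-functions of the equation are exactly the nowhere vanishing restrictions to one hyperplane of determinantal solutions of the four-dimensional Hirota system. We also obtain the general solution in closed form, and show that three dimensions do not suffice for an embedding of this kind.
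\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background on equations with self-consistent sources}

In a soliton equation with self-consistent sources \cite{Mel}, one flow is forced by products of solutions of the linear problem and of its adjoint. Such extensions are produced by the squared eigenfunction symmetry \cite{LZL}, by letting the constants in determinant solutions vary \cite{HW}, or by deforming the potential of the binary Darboux transformation \cite{CDM}. These methods lead from a sourceless equation to solutions of the equation with sources. This paper concerns the opposite passage.

For the constrained KP hierarchy a converse is known. Helminck and van de Leur \cite{HvdL} identified its vector version with Krichever's rational reductions \cite{Kri}, in which a power of the Lax operator is a quotient of two differential operators. Discrete constraints relating a lattice shift to a binary Darboux transformation were studied in \cite{WH}. The factorization of Darboux--Laplace transformations of discrete hyperbolic operators into elementary ones was proved in \cite{Smi}.

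\subsection{The Hirota system and its extension by sources}

Hirota's discrete KP equations \cite{Hir,Miwa} read
\begin{equation}\label{eq:H}
\tau_{(i)}\tau_{(jk)}-\tau_{(j)}\tau_{(ik)}+\tau_{(k)}\tau_{(ij)}=0,\qquad i<j<k,
\end{equation}
where a bracketed index denotes a unit shift of the corresponding variable. All functions below are real, or all are complex.

The system with $K\geq1$ sources has $N=d+1\geq3$ variables. These are $n\in\ZZ^d$ and a modified variable $m\in\ZZ$, whose unit shift we denote by a prime. The unknowns are a nowhere vanishing function $\tau$, a row $\bom^*$ and a column $\bpi$, each with $K$ components. The function $\tau$ satisfies \eqref{eq:H} in the variables $n$, and for $1\leq i<j\leq d$
\begin{gather}
\tau_{(i)}\tau'_{(j)}-\tau_{(j)}\tau'_{(i)}+\tau'\tau_{(ij)}=-(\tau\bom^*)_{(ij)}(\tau\bpi)',\label{eq:S1}\\
\bpi_{(i)}-\bpi_{(j)}=u_{ij}\bpi,\qquad
\bom^*_{(j)}-\bom^*_{(i)}=u_{ij}\bom^*_{(ij)},\qquad
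u_{ij}=\frac{\tau\tau_{(ij)}}{\tau_{(i)}\tau_{(j)}}.\label{eq:S2}
\end{gather}
This is the form given by Doliwa and Lin \cite{DL}, with the modified variable placed last. For $N=3$ it is the equation of Hu and Wang \cite{HW}, up to renumbering and signs.

Using the interpretation of Darboux transformations as lattice shifts \cite{LB}, Doliwa and Lin showed that a solution of \eqref{eq:H} in $N+2K$ variables gives a solution of \eqref{eq:S1}--\eqref{eq:S2} on a suitable sublattice. Later work supplied further Darboux transformations \cite{LD}, matrix versions \cite{CDM}, and an analogous derivation for the non-commutative discrete Darboux system \cite{DLW}. In both \cite{DL} and \cite{DLW} the number of additional variables grows with the number of sources. To our knowledge, it has not been shown that the construction gives all solutions.

We prove that it does, and that the dimension $N+2K$ can be lowered to $N+1$. A nowhere vanishing function $\tau$ belongs to a solution with $K$ sources if and only if
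\begin{equation}\label{eq:main}
\tau(n,m)=H\bigl(n,\,-Km,\,(K+1)m\bigr)
\end{equation}
for a \emph{proper} solution $H$ of the Hirota system on $\ZZ^{N+1}$. Proper solutions are those given by the determinant formula for iterated Darboux transformations. They include all nowhere vanishing solutions, and each of them is a pointwise limit of nowhere vanishing ones.

Section~\ref{sec:cube} develops that determinant formula in a form which tolerates zeros. In Section~\ref{sec:step} we linearize a single step of the equation with sources. In Section~\ref{sec:main} the steps are glued together, which proves \eqref{eq:main}, the converse of the result of \cite{DL}, and a formula for the general solution. Section~\ref{sec:min} shows that for $N=3$ the dimension cannot be lowered further.

\section{Iterated Darboux transformations as solutions of the Hirota system}
\label{sec:cube}

A \emph{layer} is a function on $\ZZ^d$ satisfying \eqref{eq:H}, which is no condition when $d=2$. A layer is \emph{nonsingular} if it has no zeros. A nonsingular layer $\tau$ has the linear problem and its adjoint
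\[
\psi_{(i)}-\psi_{(j)}=u_{ij}\psi,\qquad \chi_{(j)}-\chi_{(i)}=u_{ij}\chi_{(ij)},\qquad i<j,
\]
which are interchanged by the reflection $n\mapsto-n$. A pair of their solutions has a potential $\Omega[\psi,\chi]$, defined up to a constant by the compatible equations
\begin{equation}\label{eq:pot}
\Omega_{(i)}-\Omega=\psi\chi_{(i)},\qquad i=1,\dots,d.
\end{equation}
We write $f_{[l]}$ for $f$ shifted by $l$ units in $n_1$. We first recall the elementary Darboux transformation \cite{Nim}, including its surjectivity.

\begin{Lem}\label{lem:D}
Let $\theta$ be a nowhere vanishing solution of the linear problem of $\tau$. Then $\tilde\tau=\tau\theta$ is a layer, the function
\begin{equation}\label{eq:D}
\tilde\psi=\psi_{(i)}-\frac{\theta_{(i)}}{\theta}\,\psi
\end{equation}
does not depend on $i$, and $\psi\mapsto\tilde\psi$ maps the solutions of the linear problem of $\tau$ onto those of $\tilde\tau$.

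For any nonsingular layer, every function on a line in the direction $n_1$ extends to a solution of the linear problem, and also to a solution of its adjoint.
\end{Lem}
\begin{proof}
With $\chi=1/\theta$ we have $\tilde u_{ij}\chi_{(ij)}=\chi_{(j)}-\chi_{(i)}$. Hence $\tilde u_{jk(i)}-\tilde u_{ik(j)}+\tilde u_{ij(k)}=0$, which is \eqref{eq:H} for $\tilde\tau$. Independence of $i$ follows from the linear problem. Formula \eqref{eq:D} says that $\psi/\theta$ is a potential for the pair $\tilde\psi,\chi$, and the compatibility of \eqref{eq:pot} is then the linear problem for $\tilde\psi$. Conversely, given such a $\tilde\psi$, put $\psi=\theta\,\Omega[\tilde\psi,\chi]$. Then $\psi_{(i)}=\theta_{(i)}\Omega+\tilde\psi$, so $\psi$ solves the linear problem and has transform $\tilde\psi$.

For the last claim we add the variables one at a time. On a slice $n_k=\mathrm{const}$, the function $\theta=\tau_{(k)}/\tau$ solves the linear problem in $n_1,\dots,n_{k-1}$, which is void for $k=2$. The equations with indices $i,k$ say that $\psi_{(k)}$ is the transform \eqref{eq:D} of $\psi$. So $\psi$ can be continued in both directions of $n_k$. The adjoint case follows by reflection.
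\end{proof}

Let $X$ be a totally ordered set, at most countable. We consider \emph{families} $T(S)$ of functions on $\ZZ^d$, indexed by the subsets $S\subset X$ which differ from a fixed subset in finitely many elements. Each $y\in X$ is regarded as an additional variable, placed after $n_1,\dots,n_d$. Its shift takes $S$ to $S+y=S\cup\{y\}$, for $y\notin S$. The Hirota system for $T$ says that each $T(S)$ is a layer and that, for $i<j$ and $y<z<w$,
\begin{gather}
T_{(i)}T_{(jy)}-T_{(j)}T_{(iy)}+T_{(y)}T_{(ij)}=0,\label{eq:H1}\\
T_{(i)}T_{(yz)}=T_{(y)}T_{(iz)}-T_{(z)}T_{(iy)},\label{eq:H2}\\
T_{(y)}T_{(zw)}-T_{(z)}T_{(yw)}+T_{(w)}T_{(yz)}=0.\label{eq:H3}
\end{gather}
It is preserved by the reflection $(n,S)\mapsto(-n,X\setminus S)$. It is also preserved by restriction to a \emph{face}, on which $S$ is fixed outside a given subset of $X$.

We call $T$ \emph{admissible} if it is a pointwise limit of nowhere vanishing solutions and at least one layer $T(S)$ is nonsingular. Admissible families solve the Hirota system.

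Given a nonsingular layer $\tau$ and a subset $S$, \emph{data} consist of solutions $\psi^y$ ($y\notin S$) of the linear problem, solutions $\chi_x$ ($x\in S$) of the adjoint problem, and potentials $\Omega^y_x=\Omega[\psi^y,\chi_x]$. If $T$ solves the Hirota system and $\tau=T(S)$ is nonsingular, then by \eqref{eq:H1} and \eqref{eq:H2}
\begin{equation}\label{eq:data}
\psi^y=\frac{T(S+y)}{\tau},\qquad \chi_x=\frac{T(S-x)}{\tau},\qquad \Omega^y_x=\pm\frac{T(S-x+y)}{\tau}
\end{equation}
are data, the upper sign being taken for $x<y$. We call them the data of $T$ at $S$. For finite sets $I\subset X\setminus S$ and $J\subset S$, listed in increasing order, put $s=|I|-|J|$ and
\[
D(I,J)=\det\bigl(\Omega^I_J\,\big|\,\psi^I,\psi^I_{[1]},\dots,\psi^I_{[s-1]}\bigr)\quad(s\geq0),\qquad
D(I,J)=\det\begin{pmatrix}\Omega^I_J\\ \chi_J\\ \vdots\\ \chi_{J[s+1]}\end{pmatrix}\quad(s\leq0).
\]
In the second matrix the $|s|$ bordering rows are $\chi_J,\chi_{J[-1]},\dots,\chi_{J[s+1]}$.

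Determinants of this kind are classical for iterated Darboux transformations; see \cite{OHTI,Nim,WTS}, and \cite{HLC} for the continuous case. We need them when intermediate layers have zeros, and we need freedom to change the initial layer, so we give a full proof.

\begin{Prop}\label{prop:det}
There are signs $\varepsilon(I,J)$, depending only on how $I$ and $J$ are interlaced in $X$, such that every admissible family satisfies
\begin{equation}\label{eq:det}
T(S-J+I)=\varepsilon(I,J)\,T(S)\,D(I,J)
\end{equation}
at every $S$ for which $T(S)$ is nonsingular. Conversely, arbitrary data over a nonsingular layer are the data of a unique admissible family.
\end{Prop}
\begin{proof}
\emph{Step 1: generic data.} In the coordinates $\psi^y,\chi_x,\Omega^y_x(0)$, the data over a fixed layer form a complete metrizable linear space under pointwise convergence. Each value $D(I,J)(n)$ is a polynomial in finitely many continuous linear functionals. It is not identically zero, since by Lemma~\ref{lem:D} the entries of the determinant can be prescribed at will. Call the data \emph{generic} if no $D(I,J)$ has a zero. By Baire's theorem generic data are dense.

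\emph{Step 2: Casoratian families.} Let $X$ be finite, and let $\Psi^y$, $y\in X$, solve the linear problem of a nonsingular layer $t$. Put
\[
C(S)=t\det\bigl(\Psi^S,\Psi^S_{[1]},\dots,\Psi^S_{[|S|-1]}\bigr).
\]
The Desnanot--Jacobi identity gives \eqref{eq:H2} for $C$ with $i=1$. Since this equation can be solved for $T_{(yz)}$, every nowhere vanishing solution on $X$ is the Casoratian family of its data at $\emptyset$.

Conversely, suppose $C$ has no zeros. By \eqref{eq:H2} with $i=1$, the quotient $C(S+y+z)/C(S+y)$ is, up to sign, the transform \eqref{eq:D} of $C(S+z)/C(S)$ with $\theta=C(S+y)/C(S)$. Lemma~\ref{lem:D} and induction on $|S|$ show that each $C(S)$ is a layer, that \eqref{eq:H1} holds, and that \eqref{eq:H2} holds for all $i$. Equation \eqref{eq:H3} follows by substituting \eqref{eq:H2}. By Step~1, every Casoratian family is therefore admissible.

\emph{Step 3: formula \eqref{eq:det}.} The formula passes to limits, so we may assume that $T$ has no zeros. Restricting to a face, we may assume that $X=I\cup J$ and $S=J$. Then $T$ is a Casoratian family.

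A reordering of $X$ multiplies each Casoratian by a sign which depends only on the two orders. It multiplies $\psi^y$ and $\chi_x$ by such signs and, by \eqref{eq:pot}, multiplies $\Omega^y_x$ by their product. So we may assume that $J$ precedes $I$.

Put $r=|J|$, $q=|I|$ and $Z=(\Psi^J,\dots,\Psi^J_{[r-1]})$, so that $T(J)=t\det Z$. Define a $q\times r$ matrix $M$ and a row $\lambda$ by
\[
M\Psi^J_{[l]}=\Psi^I_{[l]},\qquad \lambda\Psi^J_{[l]}=\delta_{l,r-1},\qquad 0\leq l<r.
\]
By Cramer's rule, the $p$th columns of $M$ and $\lambda$ are $(-1)^{r-p}$ times those of $\Omega^I_J$ and $\chi_J$, and $\psi^I=\Psi^I_{[r]}-M\Psi^J_{[r]}$.

Let $q\geq r$. The columns of $M_{[l]}$ lie in the span of $\Psi^I_{[l]},\dots,\Psi^I_{[l+r-1]}$. Hence $\psi^I_{[l]}$ equals $\Psi^I_{[r+l]}$ modulo the preceding columns $\Psi^I,\dots,\Psi^I_{[r+l-1]}$, and
\[
\det Z\cdot\det\bigl(M\,\big|\,\psi^I,\dots,\psi^I_{[q-r-1]}\bigr)=\det\bigl(\Psi^I,\dots,\Psi^I_{[q-1]}\bigr)=T(I)/t.
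\]

Let $q<r$. The row $\lambda_{[-l]}Z$ has entry $1$ in position $r-l$ and zeros to the left of it. So the matrix with rows $M,\lambda,\dots,\lambda_{[q-r+1]}$, multiplied on the right by $Z$, is block triangular with determinant $\pm T(I)/t$. In both cases we obtain \eqref{eq:det}, with a sign depending only on $q$ and $r$.

\emph{Step 4: existence.} Uniqueness follows from \eqref{eq:det}. By Step~1, it suffices to show that for generic data the right hand side of \eqref{eq:det} solves the Hirota system and has the given data. Each of these conditions involves finitely many elements of $X$, so let $X$ be finite.

By Step~2 and reflection, there is a nowhere vanishing solution on the subsets of $S$ with $T(S)=\tau$ and $T(S-x)=\tau\chi_x$. It is the Casoratian family of some $\Psi^x$, $x\in S$, over $t=T(\emptyset)$. Adjoin further solutions $\Psi^y$, $y\notin S$. In the enlarged Casoratian family, $T(S+y)/\tau$ arises from $\Psi^y$, up to sign, by $|S|$ transformations \eqref{eq:D}. These are surjective, so $\Psi^y$ can be chosen to make it equal to $\psi^y$.

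The potentials \eqref{eq:data} then differ from the prescribed ones by constants. Adding $c\Psi^x$ to $\Psi^y$ changes $T(S-x+y)$ by $\pm c\tau$ and leaves the other data unchanged, so these constants can be removed. The resulting family is admissible and has the given data at $S$. By Step~3 it equals the right hand side of \eqref{eq:det}.
\end{proof}

\begin{Cor}\label{cor:glue}
Let $T_1,T_2$ be admissible families on disjoint finite subsets $X_1,X_2$ of an ordered set, and let $T_1(S_1)=T_2(S_2)$ be nonsingular. Then there is an admissible family $T$ on $X_1\cup X_2$ with $T(S\cup S_2)=T_1(S)$ for $S\subset X_1$, and $T(S_1\cup S)=T_2(S)$ for $S\subset X_2$.
\end{Cor}
\begin{proof}
Take the union of the two sets of data over the common layer, choose the missing potentials arbitrarily, and apply Proposition~\ref{prop:det}.
\end{proof}

\section{Linearization of one step of the equation with sources}
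\label{sec:step}

A \emph{step} is a quadruple $(\tau,\bom^*,\tau',\bpi')$ of functions on $\ZZ^d$ such that $\tau,\tau'$ are nonsingular layers, $\bom^*$ solves the adjoint problem of $\tau$, $\bpi'$ solves the linear problem of $\tau'$, and \eqref{eq:S1} holds. A solution of the system with sources is a two-sided sequence of steps, each starting at the layer where the previous one ends.

We show that every step is a Darboux transformation with $K+1$ wave functions and $K$ adjoint wave functions. The auxiliary system \eqref{eq:aux} below is obtained from the linear problem of \cite{DL} by requiring the wave function to vanish on the next layer. This is modelled on the passage to a quotient of operators in \cite{Kri,HvdL}.

\begin{Th}\label{th:step}
Let $\tau$ be a nonsingular layer, let $\bom^*$ be a row of $K$ solutions of its adjoint problem, and let $\tau'$ have no zeros. Then $(\tau,\bom^*,\tau',\bpi')$ is a step if and only if there are a column $\bpsi$ of $K+1$ solutions of the linear problem of $\tau$ and a $(K+1)\times K$ potential $\bOm=\bOm[\bpsi,\bom^*]$ such that
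\begin{equation}\label{eq:step}
\tau'=\tau\det(\bOm\,|\,\bpsi),\qquad
\pi'^{\,p}=(-1)^{K+1-p}\,\frac{\det(\bOm_{\hat p}\,|\,\bpsi,\bpsi_{(1)})}{\det(\bOm\,|\,\bpsi)}.
\end{equation}
Here $\bOm_{\hat p}$ is $\bOm$ without its $p$th column.
\end{Th}
\begin{proof}
Put $f=\tau'/\tau$, fix $i<j$, and write $u=u_{ij}$ and $\kappa=\bom^*_{(ij)}\bpi'$. Then $u'=uff_{(ij)}/(f_{(i)}f_{(j)})$, and \eqref{eq:S1} divided by $\tau_{(i)}\tau_{(j)}$ becomes
\begin{equation}\label{eq:f}
f_{(i)}-f_{(j)}=uf(1+\kappa).
\end{equation}
Consider the following linear system for a row $(\Omega\,|\,\psi)$ of length $K+1$:
\begin{equation}\label{eq:aux}
\Omega_{(i)}=\Omega+\psi\,\bom^*_{(i)},\qquad
\psi_{(i)}=\frac{f_{(i)}}{f}\,\psi+\Omega_{(i)}\bpi',\qquad i=1,\dots,d.
\end{equation}

We compute its compatibility condition, assuming \eqref{eq:f}. Prescribe $(\Omega\,|\,\psi)$ at one point, define the neighbouring values by \eqref{eq:aux}, and put $\xi_i=\Omega_{(i)}\bpi'$. The adjoint problem gives $\xi_j=\xi_i+u\kappa\psi$. Together with \eqref{eq:f} this gives $\psi_{(i)}-\psi_{(j)}=u\psi$, so the two ways of computing $\Omega_{(ij)}$ agree. Moreover,
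\[
f_{(j)}\xi_i-f_{(i)}\xi_j=-uf\Bigl((1+\kappa)\xi_i+\kappa\frac{f_{(i)}}{f}\psi\Bigr)
=-uf(\xi_i+\kappa\psi_{(i)})=-uf\,\Omega_{(ij)}\bpi'.
\]
Hence the two values of $\psi_{(ij)}$ differ by
\begin{equation}\label{eq:curv}
f_{(ij)}\Bigl(\frac{\xi_i}{f_{(i)}}-\frac{\xi_j}{f_{(j)}}\Bigr)+\Omega_{(ij)}\bigl(\bpi'_{(i)}-\bpi'_{(j)}\bigr)
=\Omega_{(ij)}\bigl(\bpi'_{(i)}-\bpi'_{(j)}-u'\bpi'\bigr).
\end{equation}

For a step, \eqref{eq:curv} vanishes, so \eqref{eq:aux} is compatible. Its transition matrix in direction $i$ is a product of two triangular matrices and has determinant $f_{(i)}/f\neq0$. Hence there is a fundamental matrix $(\bOm\,|\,\bpsi)$ on $\ZZ^d$ with determinant $f$. As we have seen, $\bpsi$ solves the linear problem, and $\bOm$ is its potential. Cramer's rule, applied to the second equation of \eqref{eq:aux} with $i=1$, gives the formula for $\bpi'$.

Conversely, assume \eqref{eq:step}. By Proposition~\ref{prop:det}, $\tau'$ is a layer. Since $\det(\bOm_{(i)}\,|\,\bpsi)=f\neq0$, there are a unique scalar $c_i$ and a unique column $\boldsymbol{b}_i$ with
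\[
\bpsi_{(i)}=c_i\bpsi+\bOm_{(i)}\boldsymbol{b}_i=(c_i+\bom^*_{(i)}\boldsymbol{b}_i)\bpsi+\bOm\boldsymbol{b}_i.
\]
Taking $\det(\bOm_{(i)}\,|\,\bpsi_{(i)})$ gives $c_i=f_{(i)}/f$, and Cramer's rule gives $\boldsymbol{b}_1=\bpi'$. Now expand $\bpsi_{(i)}-\bpsi_{(j)}=u\bpsi$ in the basis $(\bOm\,|\,\bpsi)$. The coefficients of $\bOm$ give $\boldsymbol{b}_i=\boldsymbol{b}_j$, and the coefficient of $\bpsi$ gives \eqref{eq:f}. Thus every row of $(\bOm\,|\,\bpsi)$ solves \eqref{eq:aux}, and so annuls \eqref{eq:curv}. As $\bOm_{(ij)}$ has rank $K$, the column $\bpi'$ solves the linear problem of $\tau'$.
\end{proof}

Define the Casoratians of the sources by
\[
\Cas\bom^*=\det\bigl(\omega^*_{p[-l]}\bigr),\qquad \Cas\bpi=\det\bigl(\pi^p_{[l]}\bigr),\qquad 1\leq p\leq K,\quad 0\leq l<K.
\]
A step, or a solution, is \emph{regular} if the Casoratians of its sources have no zeros.

\begin{Cor}\label{cor:cube}
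Let an ordered set $X$ be split into $A=\{x_1<\dots<x_K\}$ and a set $B$ of $K+1$ elements. There are signs $\varepsilon_p$, depending only on this splitting, such that
\begin{equation}\label{eq:dict}
\tau=T(A),\quad \tau'=T(B),\quad \omega^*_p=\frac{T(A-x_p)}{\tau},\quad \pi'^{\,p}=\varepsilon_p\frac{T(B+x_p)}{\tau'}
\end{equation}
maps the admissible families with nonsingular $T(A)$ and $T(B)$ onto the set of all steps. Moreover,
\begin{equation}\label{eq:corner}
T(\emptyset)=\pm\tau\Cas\bom^*,\qquad T(X)=\pm\tau'\Cas\bpi'.
\end{equation}
\end{Cor}
\begin{proof}
Take $\bpsi,\bom^*,\bOm$ as the data at $A$. The determinants in \eqref{eq:step} are $D(B,A)$ and $D(B,A-x_p)$. The sign $\varepsilon(B,A)$ is absorbed by rescaling one row of $(\bOm\,|\,\bpsi)$, which does not affect $\bpi'$. So the first claim follows from Theorem~\ref{th:step} and Proposition~\ref{prop:det}. Equations \eqref{eq:corner} are \eqref{eq:det} applied at $A$ and at $B$.
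\end{proof}

\begin{Lem}\label{lem:reg}
For a regular step there is a constant $g\in GL_K$ such that the step $(\tau,\bom^*g,\tau',g^{-1}\bpi')$ comes from a nowhere vanishing family.
\end{Lem}
\begin{proof}
Take a family given by Corollary~\ref{cor:cube}. Since $T(X)=\pm\tau D(B,\emptyset)$, equation \eqref{eq:corner} shows that the Casoratian of $\bpsi$ has no zeros. Replace the data by $h\bpsi$, $\bom^*g$, $h\bOm g$, where $(h,g)\in GL_{K+1}\times GL_K$. We claim that no $D(I,J)(n)$ vanishes identically as a polynomial in $(h,g)$.

If $s=|I|-|J|>0$, the columns $\bpsi,\dots,\bpsi_{[s-1]}$ are independent, and together with the columns of $\bOm$ they span the whole space. So they can be completed by $|J|$ columns of $\bOm$ to an independent system. If $s\leq0$, the $|s|$ rows $\bom^*,\dots,\bom^*_{[s+1]}$ are independent, and $\bOm$ has rank $K$. So they can be completed by $|I|$ rows of $\bOm$ to an independent system. In both cases some maximal minor is nonzero, and so $D(I,J)(n)\neq0$ for suitable permutation matrices $h,g$.

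Choose $(h,g)$ outside the zero sets of these countably many polynomials, and rescale one row of $h$ so that $\det h\det g=1$. Then $\tau'$ is unchanged, and by \eqref{eq:aux} the column $\bpi'$ becomes $g^{-1}\bpi'$.
\end{proof}

\section{The equation with sources as a section of the Hirota system}
\label{sec:main}

Several transformation variables can be arranged along a single lattice direction. Let $X=\{1,\dots,L\}\times\ZZ$, ordered lexicographically, and for $\bk\in\ZZ^L$ put
\[
S(\bk)=\{(\alpha,j)\in X: j\leq k_\alpha\}.
\]
Raising $k_\alpha$ by one adds a single element to $S(\bk)$, and the elements added in different directions are ordered as the directions are. Therefore, if $T$ solves the Hirota system on $X$, then
\begin{equation}\label{eq:flag}
H(n,\bk)=T(S(\bk))(n)
\end{equation}
solves \eqref{eq:H} on $\ZZ^{d+L}$. We call $H$ \emph{proper} if it has this form with $T$ admissible. A proper solution is thus given by the determinants \eqref{eq:det}, and it is a pointwise limit of nowhere vanishing solutions.

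For a box $\Pi=\{\bk^-\leq\bk\leq\bk^+\}$ put $X_\Pi=S(\bk^+)\setminus S(\bk^-)$. A family on $X_\Pi$ defines a function on $\ZZ^d\times\Pi$ by \eqref{eq:flag}, with $S(\bk)\cap X_\Pi$ in place of $S(\bk)$.

\begin{Lem}\label{lem:box}
Every nowhere vanishing solution $H$ of \eqref{eq:H} on $\ZZ^d\times\Pi$ comes from an admissible family on $X_\Pi$. Every nowhere vanishing solution on $\ZZ^{d+L}$ is proper.
\end{Lem}
\begin{proof}
We start from a single point and enlarge the box one unit at a time. Suppose $k^+_\alpha$ is raised, so that an element $y$ is added. The family already constructed has the nonsingular layer $H(\cdot,\bk^-)$ at $\emptyset$, so it is Casoratian.

Along the edge of the box issuing from $\bk^-$ in direction $\alpha$, the layers of $H$ are successive elementary Darboux transforms. By Lemma~\ref{lem:D}, the quotient of the last two layers of the extended edge can be pulled back to a solution $\Psi^y$ over $H(\cdot,\bk^-)$. Adjoin $\Psi^y$, with the appropriate sign. The enlarged Casoratian family agrees with $H$ on all edges issuing from $\bk^-$. It then agrees with $H$ on the whole box, because \eqref{eq:H2} determines the other layers from these. To lower $k^-_\alpha$, apply the same argument after reflection.

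Each family constructed is a face of the next one. If we exhaust $\ZZ^L$ by boxes containing the origin, the data at $S(\boldsymbol{0})$ are therefore nested. By Proposition~\ref{prop:det} their union defines the required family on $X$.
\end{proof}

Fix $\bv\in\ZZ^L$ with nonzero entries, such that its positive entries sum to $K+1$ and its negative entries sum to $-K$. Let $\Pi_m$ be the box with opposite corners $m\bv$ and $(m+1)\bv$.

\begin{Th}\label{th:main}
Let $\tau$ be a nowhere vanishing function on $\ZZ^d\times\ZZ$.
\begin{enumerate}
\item The function $\tau$ belongs to a solution of the system with $K$ sources if and only if $\tau(n,m)=H(n,m\bv)$ for a proper solution $H$ of the Hirota system on $\ZZ^{d+L}$. For any given sources, the underlying admissible family can be chosen so that it reproduces them by \eqref{eq:dict}.
\item The function $\tau$ belongs to a regular solution with $K$ sources if and only if $\tau(n,m)=H(n,m\bv)$ for a solution $H$ of the Hirota system on $\ZZ^{d+L}$ which has no zeros on any of the sets $\ZZ^d\times\Pi_m$.
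\end{enumerate}
In particular, both classes of sections depend on $\bv$ only through $K$.
\end{Th}
\begin{proof}
Put $S_m=S(m\bv)$, $A_m=S_m\setminus S_{m+1}$ and $B_m=S_{m+1}\setminus S_m$. Then $|A_m|=K$ and $|B_m|=K+1$, and the sets $X_m=A_m\cup B_m=X_{\Pi_m}$ partition $X$. The intersection $S_m\cap X_l$ is $B_l$ for $l<m$, and $A_l$ for $l\geq m$.

(1) Let $T$ be admissible, with $T(S_m)=\tau(\cdot,m)$. Its face through $S_m$ with free elements $X_m$ is admissible. By Corollary~\ref{cor:cube} it gives a step from $\tau(\cdot,m)$ to $\tau(\cdot,m+1)$. These steps form a solution.

Conversely, let a solution be given. Corollary~\ref{cor:cube} represents its $m$th step by an admissible family $T_m$ on $X_m$, and
\[
T_m(B_m)=\tau(\cdot,m+1)=T_{m+1}(A_{m+1}).
\]
Starting from $T_0$, attach $T_{-1},T_1,T_{-2},T_2,\dots$ in turn by Corollary~\ref{cor:glue}. Each attachment is made along a layer of $\tau$, which is nonsingular, and it keeps the previous family as a face through $S_0$. So the data at $S_0$ are nested, and their union defines an admissible family $T$ on $X$. Its face through $S_m$ with free elements $X_m$ is $T_m$. Hence $H(n,m\bv)=\tau(n,m)$, and the sources are given by \eqref{eq:dict}.

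(2) For a regular solution, Lemma~\ref{lem:reg} allows us to take every $T_m$ nowhere vanishing, after a change of the sources which leaves $\tau$ unchanged. The solution $H$ just constructed then has no zeros over the boxes $\Pi_m$.

Conversely, by Lemma~\ref{lem:box} the restriction of $H$ to $\ZZ^d\times\Pi_m$ comes from an admissible family on $X_m$, which gives a step by Corollary~\ref{cor:cube}. The layers \eqref{eq:corner} lie over two corners of $\Pi_m$, so this step is regular.
\end{proof}

\begin{Rem}
Some condition on the zeros of $H$ is indispensable. For $d=2$ and $\bv=(-K,K+1)$, an arbitrary function on the hyperplane $\bk\in\ZZ\bv$, extended by zero, solves \eqref{eq:H}. Indeed, no term of the system has both factors on the hyperplane.
\end{Rem}

Two choices of $\bv$ give the results announced in the Introduction.

\begin{Cor}\label{cor:four}
For every $K$, the $\tau$-functions of the system with $K$ sources are exactly the nowhere vanishing sections \eqref{eq:main} of proper solutions of the Hirota system on $\ZZ^{N+1}$. Every solution, including its sources, is a pointwise limit of solutions obtained in this way from nowhere vanishing $H$.
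\end{Cor}
\begin{proof}
Take $\bv=(-K,K+1)$. For the second claim, approximate $T$ by nowhere vanishing families and use \eqref{eq:dict}.
\end{proof}

\begin{Rem}
In \eqref{eq:main} all $K$ sources are encoded along one lattice direction. Let $a$ denote the first additional variable. By \eqref{eq:det}, for $1\leq p\leq K$ and at the points of the hyperplane, the $p$-fold backward shift of $H$ in $a$ is $\pm\tau$ times the Casoratian of $\omega^*_{K-p+1},\dots,\omega^*_K$. The $p$-fold forward shift is $\pm\tau$ times the Casoratian of $\pi^1,\dots,\pi^p$.
\end{Rem}

\begin{Cor}\label{cor:DL}
Every solution $(\tau,\bom^*,\bpi)$ of the system with $K$ sources comes from a proper solution $H$ of the Hirota system on $\ZZ^{N+2K}$. On the sublattice $\bk=m\bv$, where $\bv=(1,-1,\dots,-1,1,\dots,1)$ has $K$ negative entries in directions $a_1,\dots,a_K$, one has
\[
\tau=H,\qquad \omega^*_p=\frac{H_{(-a_p)}}{H},\qquad \pi^p=\varepsilon_p\frac{H_{(a_p)}}{H}.
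\]
\end{Cor}
\begin{proof}
For this $\bv$, the sets $S_m-x_p$ and $S_{m+1}+x_p$, where $x_p\in A_m$, correspond to unit shifts in direction $a_p$. The signs $\varepsilon_p$ do not depend on $m$, because all the splittings $X_m=A_m\cup B_m$ have the same order type.
\end{proof}

Up to the numbering and signs of the sources, these are the formulas of \cite{DL}. Their construction is therefore complete. We also obtain the general solution of the system in terms of linear data on a single layer.

\begin{Cor}\label{cor:general}
Let $\tau_0$ be a nonsingular layer. The $\tau$-functions of the solutions with $K$ sources on $m\geq0$, with $\tau(\cdot,0)=\tau_0$, are exactly the nowhere vanishing functions
\[
\tau(\cdot,m)=\tau_0\det\Bigl(\Omega[\psi^q,\chi_p]\ \Big|\ \psi^q,\psi^q_{[1]},\dots,\psi^q_{[m-1]}\Bigr)_{1\leq q\leq m(K+1),\ 1\leq p\leq mK}.
\]
Here $\psi^1,\psi^2,\dots$ and $\chi_1,\chi_2,\dots$ are arbitrary solutions of the linear problem of $\tau_0$ and of its adjoint, and the constants in the potentials are arbitrary.
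\end{Cor}
\begin{proof}
Apply the proof of Theorem~\ref{th:main}(1) to $X_0\cup X_1\cup\cdots$, and use \eqref{eq:det} at $S_0$ with $I=B_0\cup\dots\cup B_{m-1}$ and $J=A_0\cup\dots\cup A_{m-1}$. This gives the formula up to a sign depending on $m$. For a given solution these signs are removed, successively in $m$, by changing the sign of one row from $B_{m-1}$. In the other direction they are harmless, since the system is invariant under $\tau\mapsto c(m)\tau$.
\end{proof}

\section{Minimality of the dimension}
\label{sec:min}

In this Section $d=2$. We consider all embeddings in the three-dimensional Hirota equation which keep $n_1$ and $n_2$ as coordinate directions, as the embeddings above and that of \cite{DL} do.

\begin{Th}\label{th:min}
For every $K\geq1$ there is a regular solution with $K$ sources which is the section \eqref{eq:main} of a nowhere vanishing solution on $\ZZ^4$, but is not of the form
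\begin{equation}\label{eq:three}
\tau(n,m)=G(n+m\nu,\,cm),\qquad \nu\in\ZZ^2,\quad c\in\ZZ,
\end{equation}
for any proper solution $G$ of \eqref{eq:H} on $\ZZ^3$.
\end{Th}

The obstruction is a unique continuation property of Casoratians over the layer $\tau=1$, whose linear problem is $\psi_{(2)}=\psi_{(1)}-\psi$. By an \emph{exponential} we mean a function $\gamma\alpha^{n_1}\beta^{n_2}$ with $\alpha\beta\gamma\neq0$.

\begin{Lem}\label{lem:uc}
Let $C$ be a nowhere vanishing Casoratian of $q\geq0$ solutions of $\psi_{(2)}=\psi_{(1)}-\psi$. If $C$ is an exponential for $n_2\leq0$, then it is an exponential on $\ZZ^2$.
\end{Lem}
\begin{proof}
Let $E$ be the shift in $n_1$, and let $R=\sum_{l=0}^q r_lE^l$, with $r_q=1$, be the unique operator of this form which annihilates the $q$ solutions. Expanding $R$ in powers of $E$ and in powers of $E-1$ gives
\begin{equation}\label{eq:r}
r_0=(-1)^q\frac{C_{(1)}}{C},\qquad \sum_{l=0}^q r_l=(-1)^q\frac{C_{(2)}}{C}.
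\end{equation}
The monic operator $R_{(2)}(E-1)$ annihilates the same solutions, so it equals $(E-\mu)R$ for some function $\mu$. Comparing constant terms gives $\mu=r_{0(2)}/r_0$, which is $1$ for $n_2<0$. Thus for $n_2<0$
\begin{equation}\label{eq:int}
R_{(2)}(E-1)=(E-1)R,
\end{equation}
and in particular $r_{l(2)}-r_l=r_{l-1\,(2)}-r_{l-1\,(1)}$. Since $r_0$ is constant for $n_2\leq0$, induction on $l$ shows that each $r_l$ is, for fixed $n_1$, a polynomial in $n_2$ on $n_2\leq0$.

Let $\hat R$ be the operator whose coefficients are these polynomials, for all $n_2$. It is monic, it satisfies \eqref{eq:int} everywhere, and $\hat r_0$ and $\sum_l\hat r_l$ are constant. For each of our solutions, \eqref{eq:int} gives $(\hat R\psi)_{(2)}=(E-1)\hat R\psi$. So the identity $\hat R\psi=0$ propagates from $n_2\leq0$ to $\ZZ^2$. Hence $\hat R=R$, and \eqref{eq:r} shows that $C$ is an exponential.
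\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:min}]
Take $X=\{1,2\}\times\ZZ$, $\bv=(-K,K+1)$ and $T(S_0)=1$. Choose distinct numbers $z_x\notin\{0,1\}$, $x\in X$, and put $e_z=z^{n_1}(z-1)^{n_2}$. The functions
\[
\psi^y=e_{z_y},\qquad \chi_x=\frac{1}{e_{z_x}},\qquad \Omega^y_x=\frac{\psi^y\chi_x}{z_y-z_x}
\]
are data at $S_0$. Each $D(I,J)$ equals $\prod_I\psi^y\prod_J\chi_x$ times a Cauchy--Vandermonde determinant, which is nonzero because the $z$'s are distinct. So each $D(I,J)$ is an exponential.

The adjoint problem $\chi_{(2)}-\chi_{(1)}=\chi_{(12)}$ has a solution $\varphi$ equal to $0$ for $n_2\leq0$ and to $1$ for $n_2=1$; the higher rows are found by summation. Normalize $\Omega[\psi^y,\varphi]$ to vanish for $n_2\leq0$. It then equals $\psi^y/(z_y-1)$ on the row $n_2=1$. For $x=(1,0)$ and $x=(2,0)$, add $\eta\varphi$ to $\chi_x$ and $\eta\,\Omega[\psi^y,\varphi]$ to $\Omega^y_x$. Every $D(I,J)(n)$ becomes a polynomial in $\eta$ with nonzero constant term. Choose $\eta\neq0$ outside the countable set of their roots. We obtain a nowhere vanishing $H$, whose section $\tau$ belongs to a regular solution by Theorem~\ref{th:main}(2).

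The determinants for $\tau(\cdot,1)$ and $\tau(\cdot,-1)$ have $J=A_0$ and $J=B_{-1}$, respectively. So each contains exactly one perturbed column, and equals an exponential plus $\eta$ times a function vanishing for $n_2\leq0$. On the row $n_2=1$ that function is a nonzero multiple of the Cauchy--Vandermonde determinant with $z_x$ replaced by $1$, and so it is nonzero. Thus both $\tau(\cdot,\pm1)$ are exponentials for $n_2\leq0$, and neither is an exponential on $\ZZ^2$.

Suppose \eqref{eq:three} holds. Then $G(\cdot,0)=1$, and by \eqref{eq:det} the layer $G(\cdot,|c|)$ is, up to sign, a Casoratian of solutions of $\psi_{(2)}=\psi_{(1)}-\psi$. This equation is translation invariant. Hence $\tau(\cdot,1)$ is such a Casoratian if $c\geq0$, and $\tau(\cdot,-1)$ is one if $c<0$, in both cases up to sign. This contradicts Lemma~\ref{lem:uc}.
\end{proof}

\section{Conclusion and remarks}

We have shown that the discrete KP equation with self-consistent sources is equivalent to a hyperplane section of the Hirota system with one more variable. The number of sources determines the slope of the hyperplane, while the dimension of the ambient lattice stays fixed. The equivalence covers every solution with nowhere vanishing $\tau$-function. The solution of the Hirota system may have zeros away from the hyperplane, and Theorem~\ref{th:main}(2) says exactly when they can be avoided in the adjacent boxes.

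The following problems are left open:
\begin{enumerate}
\item prove analogous converse statements for the matrix discrete KP equation with sources \cite{CDM} and for the non-commutative Darboux system with sources \cite{DLW}, where the determinants of Section~\ref{sec:cube} are not available;
\item describe the sections obtained from collective shifts in several groups of variables, as suggested in \cite{DLW};
\item find the smallest ambient dimension for the discrete BKP and CKP equations with sources;
\item decide whether Theorem~\ref{th:min} persists when gauge transformations and arbitrary affine maps of $\ZZ^3$ are allowed.
\end{enumerate}

\end{document}
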